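\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\def\CC{\mathbb{C}}\def\ZZ{\mathbb{Z}}\def\PP{\mathbb{P}}
\def\A{\mathbf{A}}\def\OO{\mathcal{O}}\def\C{\mathcal{C}}
\def\D{\mathcal{D}}\def\R{\mathcal{R}}\def\Sq{\mathcal{S}}
\def\g{\mathfrak{g}}\def\h{\mathfrak{h}}\def\m{\mathfrak{m}}
\def\z{\mathfrak{z}}\def\e{\mathfrak{e}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Localized Symmetric Algebras and Their Deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

We determine the simple modules over a simple complex Lie algebra $\g$ whose symmetric algebra has a flat, graded, $U_q(\g)$-equivariant deformation after a single invariant has been inverted. For each $\g$, at most four simple modules fail to have this property.

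Berenstein and Zwicknagl \cite{BZ} asked for an analogue of the symmetric algebra $S(V)$ among $U_q(\g)$-module algebras, and proposed the braided symmetric algebra. They call $V$ \emph{flat} if this algebra has the same size as $S(V)$. Zwicknagl \cite{Z} proved that a simple module is flat exactly when the bracket
\begin{equation}\label{eq:bracket}
\{a,b\}_{r}=r^-(a\wedge b)
\end{equation}
of the standard antisymmetrized $r$-matrix $r^-$ is Poisson, and he listed these modules. Up to isomorphisms of Dynkin diagrams, the nontrivial ones are the natural modules of the classical Lie algebras, the modules $S^2\CC^n$ and $\Lambda^2\CC^n$ of $sl_n$, a half-spin module of $so_{10}$, and a $27$-dimensional module of $E_6$. There are none for $G_2$, $F_4$, $E_7$ and $E_8$.

We show that the obstruction almost always disappears on the complement of a hypersurface. Call $V$ \emph{birationally flat} if, for some nonzero homogeneous $f\in S(V)^\g$, the algebra $S(V)[f^{-1}]$ has a flat deformation over $\CC[[\hbar]]$ as a graded $U_q(\g)$-module algebra, where $q=e^\hbar$. We number fundamental weights as Bourbaki does.

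\begin{maintheorem}\label{th:main}
Let $\g$ be a simple Lie algebra and $V=V_\lambda$ a nontrivial simple finite-dimensional $\g$-module. The following are equivalent.

\noindent(a) $V$ is birationally flat.

\noindent(b) For some nonzero homogeneous invariant $f$, the algebra $S(V)[f^{-1}]$ has a Poisson bracket of degree zero which differs from \eqref{eq:bracket} by a $\g$-invariant bracket.

\noindent(c) Either $V$ is flat, or the generic stabilizer of the adjoint group on $\PP(V^*)$ is trivial or a maximal torus.

\noindent(d) Up to diagram automorphisms, $(\g,\lambda)$ is none of the following:

(i) $(sl_2,3\omega_1)$, $(sl_2,4\omega_1)$, $(sl_3,3\omega_1)$, $(sl_4,2\omega_2)$, $(sl_8,\omega_4)$, and $(sl_n,\omega_3)$ with $6\le n\le 9$;

(ii) $(so_n,2\omega_1)$ with $n=5$ or $n\ge7$, and the spin or half-spin modules of $so_n$ with $n=7,9,11,12,13,14,16$;

(iii) $(sp_{2n},\omega_2)$ with $n\ge3$, $(sp_6,\omega_3)$, $(sp_8,\omega_4)$;

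(iv) $(G_2,\omega_1)$, $(F_4,\omega_4)$, $(E_7,\omega_7)$;

(v) the adjoint modules of $B_n$, $C_n$, $D_{2n}$ $(n\ge2)$, $G_2$, $F_4$, $E_7$, $E_8$.
\end{maintheorem}

Thus all simple modules of $E_6$, and of $sl_n$ with $n\ge10$, are birationally flat. For $E_8$ only the adjoint module is not. Rossi-Doria \cite{RD} found that the four-dimensional $sl_2$-module has no flat quantum symmetric algebra. After localization it is one of just two exceptions for $sl_2$.

The existence part of the theorem extends to semisimple Lie algebras and reducible modules.

\begin{theorem}[Theorem \ref{th:free}]
Let $G$ be a connected semisimple group of rank $r$ and $V$ a $G$-module. Suppose that the image of $G$ in $PGL(V)$ has Lie algebra $\g$ and acts generically freely on $\PP(V^*)$, and that $\dim V>\dim\g+r$. Then $V$ is birationally flat.
\end{theorem}

Our second main result replaces power series in $\hbar$ by rational functions of a root of $q$. The term \emph{algebraic deformation} is made precise in Definition \ref{def:def}.

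\begin{maintheorem}[Theorem \ref{th:alg}]\label{th:main2}
Let $\g$ be simple with Coxeter number $h$. For all but finitely many self-dual simple $\g$-modules $V$, some $S(V)[f^{-1}]$ has an algebraic deformation, defined over $\CC(q^{1/2h})$.
\end{maintheorem}

Self-duality is automatic outside types $A_n$ $(n\ge2)$, $D_{2n+1}$ and $E_6$. In those three types we do not prove Theorem \ref{th:main2} for the remaining modules. We also stress that localization makes the graded components infinite-dimensional in general. Our results therefore do not decompose the symmetric powers $S^nV$, which was the original motivation of \cite{BZ}.

Let us explain the method. If an open subset of $V^*$ is a trivial principal $G$-bundle, the quantized coordinate ring of $G$ deforms it. For groups such as $PGL_n$ or $E_8$, however, the generic bundle is nontrivial. Its structure group can still be reduced to the normalizer $N$ of a maximal torus. We deform algebras induced from $N$ by means of the fusion operators, and descend with a renormalized dynamical Weyl group. The dynamical parameter is a function on a Galois cover of the orbit space. The deformation is algebraic when the $q$-shifts of this parameter extend to birational automorphisms of the cover, and we obtain such automorphisms from a system of quadrics on $V^*$.

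Dynamical twists were used to construct equivariant star products by Xu \cite{Xu}, Enriquez and Etingof \cite{EE}, Donin and Mudrov \cite{DM}, and Karolinsky, Muzykin, Stolin and Tarasov \cite{KMST}. Our product \eqref{eq:product} is of this type. The dynamical Weyl group is due to Tarasov and Varchenko \cite{TV} and to Etingof and Varchenko \cite{EV}. Halbout \cite{Ha} quantized given quasi-Poisson structures on principal bundles, whereas here the existence of the bracket is itself in question. Donin \cite{Do} treated the adjoint module of $sl_n$ without localization. The geometric argument in Section \ref{se:alg} is a variant of the method of covariants \cite{SB,BB}. The classification uses the tables of Guralnick and Lawther \cite{GL} and the theory of Poisson homogeneous spaces of Drinfeld \cite{Dr} and Karolinsky \cite{Ka}.

The plan of the paper is as follows. Section \ref{se:def} contains the definitions and the facts we need about generic stabilizers. In Section \ref{se:ind} we deform induced algebras. This construction is applied to free actions in Section \ref{se:free} and to self-dual modules in Section \ref{se:alg}. Theorem \ref{th:main} is proved in Section \ref{se:proof}, and Section \ref{se:open} lists open questions.

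\section{Deformations and Poisson Brackets}\label{se:def}

\subsection{Notation}
Let $\g$ be semisimple of rank $r$. Let $G$ be the corresponding simply connected group, $Z$ its center, $T$ a maximal torus, $N$ the normalizer of $T$, and $W=N/T$. Denote by $\Phi\subset Q\subset P$ the roots, the root lattice and the weight lattice. Short roots have $(\alpha,\alpha)=2$. Let $n_i\in N$ be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ under the $i$-th root homomorphism. The $n_i$ satisfy the braid relations, and $n_i^2=\alpha_i^\vee(-1)$.

The ground ring $\A$ is either $\CC[[\hbar]]$ with $q=e^\hbar$, or the local ring $\A_m$ of $\CC[q^{1/m}]$ at $q^{1/m}=1$. Its maximal ideal is $\m=(q-1)$. Let $U_\A$ be the $\A$-form of $U_q(\g)$ from \cite[Section 4.3]{Z}. We use the coproduct of \cite{EV}, which is opposite to that of \cite{Z}. One passes between the two conventions by taking opposite module algebras.

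Let $L_\lambda$ be the $U_\A$-lattice generated by a highest weight vector of the simple module of highest weight $\lambda$. The finite direct sums of the $L_\lambda$ form a tensor category $\C$ with duals, and reduction modulo $\m$ is a tensor functor to $G$-modules \cite[Section 4.3]{Z}. We write $U[\mu]$ for a weight space.

\subsection{Deformations}
Let $R$ be a commutative $\ZZ$-graded $G$-algebra.

\begin{definition}\label{def:def}
A deformation of $R$ is a $\ZZ$-graded $U_\A$-module algebra $\Sq$, flat over $\A$, such that $\Sq/\m\Sq\cong R$ as graded $\g$-algebras. It is algebraic if

\noindent(i) $\A=\A_m$ and $\Sq=\bigoplus_\lambda L_\lambda\otimes M_\lambda$ as a $U_\A$-module;

\noindent(ii) the algebra of invariants $M_0$ is a localization of $\A_m\otimes R^G$;

\noindent(iii) each multiplicity space $M_\lambda$ is a finitely generated left $M_0$-module.
\end{definition}

A deformation over $\A_m$ gives one over $\CC[[\hbar]]$ by extension of scalars. We recall the standard passage to the classical limit.

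\begin{lemma}\label{le:first}
If $R$ has a deformation, then it has a Poisson bracket of degree zero of the form $\{\cdot,\cdot\}_r+\pi$, where $\pi$ is $G$-invariant.
\end{lemma}

\begin{proof}
The reduction of $(ab-ba)/(q-1)$ is a Poisson bracket of degree zero. The reduction of $(\Delta-\Delta^{op})/(q-1)$ is a nonzero multiple of the cobracket $\delta(y)=[y\otimes1+1\otimes y,r^-]$. After rescaling the bracket, the module algebra axiom therefore gives
$$y\{a,b\}-\{ya,b\}-\{a,yb\}=\mathrm{mult}\big(\delta(y)(a\otimes b)\big),\qquad y\in\g .$$
The bracket \eqref{eq:bracket} satisfies the same identity, so the difference is invariant.
\end{proof}

We will use two standard facts of invariant theory (see \cite{PV}). First, a generically free action restricts to a principal bundle over a smooth affine base on some dense invariant open set. After shrinking the base, any given equivariant vector bundle or affine bundle becomes equivariantly trivial. This is the \emph{no-name lemma}. Second, a nonempty affine open subset of $V^*$ which is stable under $G\times\CC^*$ has coordinate ring $S(V)[f^{-1}]$ for a homogeneous invariant $f$. Indeed, its complement is a divisor and $G$ has no nontrivial characters.

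\subsection{Generic stabilizers}
The following is the characteristic zero part of the first three tables of \cite{GL}. A suffix $.2$ indicates a group with two components.

\begin{theorem}[Guralnick--Lawther]\label{th:GL}
Let $\g$ be simple and $V=V_\lambda$ nontrivial. Let $H\subset G/Z$ be the generic stabilizer on $\PP(V^*)$. Then $H$ is nontrivial exactly in the following cases, up to diagram automorphisms.

\noindent(0) $V$ is flat, or $V$ is the adjoint module and $-1\notin W$. In the latter case $H$ is a maximal torus.

\noindent(I) $H$ is finite: $(sl_2,3\omega_1)$, $(sl_3,3\omega_1)$, $(sl_9,\omega_3)$, $(sl_8,\omega_4)$, $(sp_8,\omega_4)$, $(so_{16},\omega_8)$, and the traceless symmetric matrices for $so_n$, $n=3$ or $n\ge5$.

\noindent(II) $H$ is given by the table
$$\begin{array}{c|ccccc}
(\g,\lambda)&(sl_7,\omega_3)&(sl_8,\omega_3)&(so_7,\omega_3)&(so_9,\omega_4)&(so_{14},\omega_7)\\ \hline
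H&G_2&A_2.2&G_2&B_3&G_2^2.2
\end{array}$$

\noindent(III) $H$ is given by the table
$$\begin{array}{c|cccccc}
(\g,\lambda)&(sl_6,\omega_3)&(sp_6,\omega_3)&(so_{11},\omega_5)&(so_{12},\omega_6)&(so_{13},\omega_6)&(E_7,\omega_7)\\ \hline
H&A_2^2.2&A_2.2&A_4.2&A_5.2&A_2^2.2&E_6.2
\end{array}$$
and the stabilizer of a generic vector in the image of $G$ in $GL(V^*)$ is connected.

\noindent(IV) $H$ has maximal rank: $H=A_1^n$ for $(sp_{2n},\omega_2)$ with $n\ge3$; $H=D_4$ for $(F_4,\omega_4)$; $H=A_2.2$ for $(G_2,\omega_1)$; and $H=(T/Z).2$ for the adjoint module with $-1\in W$ and $r\ge2$.
\end{theorem}

Cases (I)--(IV) together form the list in Theorem \ref{th:main}(d).

\section{Deformations of Induced Algebras}\label{se:ind}

\subsection{Fusion operators and the dynamical Weyl group}
We write the dynamical parameter of \cite{EV} as $x-\rho$, so that $W$ acts linearly on $x$. Put $e^\beta=q^{(x,\beta)}$ for $\beta\in Q$, and
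$$\D=\A[Q]\big[(1-q^ke^{2\alpha})^{-1}:\ \alpha\in\Phi,\ k\in\ZZ\big].$$
The group $W$ acts on $\D$. So do the shifts $x\mapsto x-\mu$ for $\mu\in P$, which are given by $\tau_\mu(e^\beta)=q^{-(\mu,\beta)}e^\beta$.

We recall some results of \cite{ES} and \cite[Sections 2--4]{EV}. There are weight-preserving fusion operators $J_{U,U'}(x)$ on $U\otimes U'$, and operators $A_{i,U}(x):U[\mu]\to U[s_i\mu]$. They are natural in the modules and rational in $q$ and the $e^\beta$, and $J$ is the identity if one factor is trivial. Write $h^{(j)}$ for the weight in the $j$-th factor. Then
\begin{align}
J_{U\otimes U',U''}(x)\,J_{U,U'}(x-h^{(3)})&=J_{U,U'\otimes U''}(x)\,J_{U',U''}(x),\label{eq:J}\\
A_{i,U\otimes U'}(x)\,J_{U,U'}(x)&=J_{U,U'}(s_ix)\,A^{(2)}_{i,U'}(x)\,A^{(1)}_{i,U}(x-h^{(2)}).\label{eq:AJ}
\end{align}
For a reduced expression $w=s_{i_1}\cdots s_{i_l}$, the product
\begin{equation}\label{eq:braid}
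A_{i_1}(s_{i_2}\cdots s_{i_l}x)\cdots A_{i_{l-1}}(s_{i_l}x)\,A_{i_l}(x)
\end{equation}
depends only on $w$.

The operator $A_{i,U}$ is the corresponding operator for the restriction of $U$ to the $i$-th copy of $U_{q_i}(sl_2)$. It is a function of $z=(x,\alpha_i^\vee)$. It is the identity on the trivial module, and on the two-dimensional module it is
\begin{equation}\label{eq:two}
A_iv_+=q_iv_-,\qquad A_iv_-=-q_i^{-1}\frac{[z+1]_i}{[z]_i}v_+ .
\end{equation}
Here $q_i=q^{(\alpha_i,\alpha_i)/2}$ and $[z]_i=(q_i^z-q_i^{-z})/(q_i-q_i^{-1})$.

\begin{lemma}\label{le:reg}
(a) On objects of $\C$, the matrix entries of $J$ lie in $\D$, and $J\equiv1$ modulo $\m$.

\noindent(b) The matrix entries of $A_i$ lie in $\D$, and $A_i\equiv n_i$ modulo $\m$.

\noindent(c) If $k=(\mu,\alpha_i^\vee)$, then $A_i(s_ix)A_i(x)=(-1)^k[z-k]_i/[z]_i$ on $U[\mu]$.
\end{lemma}

\begin{proof}
We begin with (a). Write $J=\sum_{\beta\ge0}J_\beta$, where $J_\beta$ raises the weight of the second factor by $\beta$ and $J_0=1$. The equation of \cite{ABRR} (see also \cite{ES}) reads $JD=\Theta DJ$. Here $D$ acts on $U\otimes U'[\nu]$ by $q^{2(x,\nu)-(\nu,\nu)}$, and $\Theta=1+\sum_{\beta>0}\Theta_\beta$ is the unipotent part of the flipped $R$-matrix. The $\Theta_\beta$ have entries in $\m$. On $U\otimes U'[\nu]$ the equation becomes
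$$(1-q^{c_\beta}e^{2\beta})J_\beta=\sum_{0\le\gamma<\beta}q^{c_\gamma}e^{2\gamma}\,\Theta_{\beta-\gamma}J_\gamma,\qquad c_\gamma=-(2\nu+\gamma,\gamma).$$
By induction, the entries of $J-1$ have numerators divisible by $q-1$ and denominators which are products of factors $1-q^ce^{2\beta}$.

On the other hand, $J$ is regular wherever the Verma modules with highest weights in $x+P$ are irreducible. By the quantum Shapovalov formula \cite{DK}, this holds off the hypersurfaces $q^ke^{2\alpha}=1$ with $\alpha\in\Phi$. Since $\A[Q]$ is factorial, (a) follows.

It suffices to prove (b) and (c) for $sl_2$. For the two-dimensional module they follow from \eqref{eq:two}. By naturality they pass to direct summands, so it remains to pass to tensor products. For (b) this follows from \eqref{eq:AJ} and (a). For (c), put $C(x)=A_i(s_ix)A_i(x)$. Applying \eqref{eq:AJ} twice gives
$$C_{U\otimes U'}(x)\,J(x)=J(x)\,C^{(2)}_{U'}(x)\,C^{(1)}_U(x-h^{(2)}).$$
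On vectors of weights $k$ and $k'$, the last two factors multiply to $(-1)^{k+k'}[z-k-k']_i/[z]_i$. This scalar depends only on the total weight, so it commutes with $J$. This proves (c).
\end{proof}

\subsection{Renormalization}
The factor $[z-k]_i/[z]_i$ prevents the $A_i$ from defining an action of $N$. We remove it without changing the classical limit.

\begin{proposition}\label{pr:B}
There are natural operators $B_i(x):U[\mu]\to U[s_i\mu]$ with entries in $\D$ and the following properties. They satisfy \eqref{eq:AJ}, their products \eqref{eq:braid} depend only on $w$, they reduce to $n_i$ modulo $\m$, and
$$B_i(s_ix)B_i(x)=(-1)^{(\mu,\alpha_i^\vee)}\quad\text{on }U[\mu].$$
\end{proposition}

\begin{proof}
For a root $\alpha$ put $p=q^{(\alpha,\alpha)/2}$. Define $c(z,k)$ for $k\in\ZZ$ by
$$c(z,1)=\frac{p^{2z}-1}{p^{2z-1}-1},\qquad c(z,k+l)=c(z,k)\,c(z-k,l).$$
Set $c_\alpha(x,\mu)=c\big((x,\alpha^\vee),(\mu,\alpha^\vee)\big)$. This is a unit of $\D$ congruent to $1$ modulo $\m$. Define $B_i(x)=c_{\alpha_i}(x,\mu)A_i(x)$ on $U[\mu]$.

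The cocycle rule for $c$ shows that \eqref{eq:AJ} is preserved. Since $c_\alpha(wx,w\mu)=c_{w^{-1}\alpha}(x,\mu)$, the product \eqref{eq:braid} is multiplied by $\prod c_\alpha(x,\mu)$, taken over the roots $\alpha>0$ with $w\alpha<0$. This factor depends only on $w$.

Finally, for $p=q_i$ we have
$$c(z,1)\,c(-z,-1)=\frac{c(z,1)}{c(1-z,1)}=p^{-1}\frac{p^{2z}-1}{p^{2z-2}-1}=\frac{[z]_i}{[z-1]_i}.$$
Both $c(z,k)c(-z,-k)$ and $[z]_i/[z-k]_i$ satisfy the cocycle rule, so they agree for all $k$. The last assertion now follows from Lemma \ref{le:reg}(c).
\end{proof}

\subsection{The construction}

\begin{definition}\label{def:base}
Let $\Lambda\subset P$ be a $W$-stable subgroup. A dynamical base is a flat commutative $\ZZ$-graded $\A$-algebra $\R$ with the following degree-preserving data:

\noindent(i) an action of $N$ such that $\R=\bigoplus_{\mu\in\Lambda}\R_\mu$, where $T$ acts on $\R_\mu$ with weight $-\mu$;

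\noindent(ii) a $W$-equivariant homomorphism $\D\to\R_0$, with $\D$ placed in degree zero;

\noindent(iii) an action $\mu\mapsto\tau_\mu$ of $\Lambda$ by $\A$-algebra automorphisms which is compatible with the shifts of $\D$, is trivial modulo $\m$, and satisfies $n\tau_\mu n^{-1}=\tau_{w\mu}$ for every $n\in N$ with image $w\in W$.
\end{definition}

\begin{theorem}\label{th:ind}
Let $Y$ be an affine $N\times\CC^*$-variety and $\R$ a dynamical base with $\R/\m\R=\OO(Y)$.

\noindent(a) The algebra $\OO(G\times^NY)$ has a deformation over $\A$.

\noindent(b) Suppose that $\A=\A_m$ and that $\R$ is the localization of $\A\otimes\OO(Y)$ at a $W$-stable set of $T\times\CC^*$-invariant elements. Then this deformation is algebraic.
\end{theorem}

\begin{proof}
For $U\in\C$ put $F(U)=\bigoplus_{\mu\in\Lambda}U[\mu]\otimes_\A\R_\mu$. Define a product $F(U)\otimes F(U')\to F(U\otimes U')$ by
\begin{equation}\label{eq:product}
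(u\otimes a)*(u'\otimes b)=J_{U,U'}\big(u\otimes u'\otimes\tau_\mu(a)\,b\big),\qquad u'\in U'[\mu].
\end{equation}
It is natural and unital. Let $u''\otimes c$ be a third element, with $u''$ of weight $\nu$. The two bracketings of the triple product are obtained by applying the two sides of \eqref{eq:J} to
$$u\otimes u'\otimes u''\otimes\tau_{\mu+\nu}(a)\,\tau_\nu(b)\,c .$$
Hence $*$ is associative.

Next define natural $\A$-linear operators on $F(U)$ by
$$\sigma_i(u\otimes a)=(1\otimes n_i)\big(B_i(u)\,a\big).$$
Here $B_i(u)\in U\otimes\D$, and $n_i$ acts on the image of $\D$ as $s_i$. By Proposition \ref{pr:B}, for $u$ of weight $\mu$ we have
$$\sigma_i^2(u\otimes a)=(-1)^{(\mu,\alpha_i^\vee)}\,u\otimes n_i^2a=u\otimes a.$$
For a reduced word, $\sigma_{i_1}\cdots\sigma_{i_l}$ is the product \eqref{eq:braid} of the $B_i$, followed by $1\otimes n_{i_1}\cdots n_{i_l}$. Both depend only on $w$. Thus the $\sigma_i$ define an action of $W$.

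This action respects the product. Indeed, for $u'$ of weight $\mu$, equation \eqref{eq:AJ} gives
$$\sigma_i\big((u\otimes a)*(u'\otimes b)\big)=J\cdot(1\otimes n_i)\Big(\tau_\mu\big(B_i(u)a\big)\cdot B_i(u')b\Big).$$
Since $n_i\tau_\mu=\tau_{s_i\mu}n_i$ and $B_i(u')$ has weight $s_i\mu$, the right side equals $\sigma_i(u\otimes a)*\sigma_i(u'\otimes b)$.

Now put
$$\Sq=\bigoplus_\lambda L_\lambda\otimes F(L_\lambda^*)^W,$$
so that $\Hom(U,\Sq)=F(U^*)^W$ naturally in $U\in\C$. Identify $(U\otimes U')^*$ with $U'^*\otimes U^*$. The rule $\xi\otimes\xi'\mapsto\xi'*\xi$ gives natural, associative and unital maps
$$\Hom(U,\Sq)\otimes\Hom(U',\Sq)\to\Hom(U\otimes U',\Sq).$$
By the Yoneda lemma they make $\Sq$ a graded $U_\A$-module algebra.

The module $F(U)^W$ is a direct summand of $F(U)$. Hence $\Sq$ is flat, and taking $W$-invariants commutes with reduction modulo $\m$. Modulo $\m$ we have $J=1$, $\tau_\mu=1$ and $\sigma_i=n_i\otimes n_i$. Therefore
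$$\Hom_G(U/\m U,\Sq/\m\Sq)=\Hom_N(U/\m U,\OO(Y)),$$
with the product induced by that of $\OO(Y)$. By Frobenius reciprocity, $\Sq/\m\Sq=\OO(G\times^NY)$. This proves (a).

In (b) we may replace each inverted element by the product of its $W$-translates. So $M_0=\R^N$ is a localization of $\A\otimes\OO(Y)^N$. Each $\R_\mu$ is a finite $\R^N$-module, because weight spaces of $\OO(Y)$ are finite over $\OO(Y)^N$. Left multiplication by $M_0$ in $\Sq$ is ordinary multiplication in $\R$. Hence the direct summand $M_\lambda=F(L_\lambda^*)^W$ is finitely generated, and (b) follows.
\end{proof}

\section{Deformations of Free Actions}\label{se:free}

In this section $\bar G$ is a quotient of $G\times\CC^*$ by a finite central subgroup. We write $\bar N$ and $\bar T$ for the images of $N\times\CC^*$ and $T\times\CC^*$, so that $\bar N/\bar T=W$. The factor $\CC^*$ defines the gradings. Put $T_0=\operatorname{Spec}\CC[Q]$.

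\begin{lemma}\label{le:N}
Let $X\to B$ be a principal $\bar G$-bundle over an affine variety. Over a neighborhood of any given point of $B$ we have $X=G\times^NY$ for a principal $\bar N$-bundle $Y$.
\end{lemma}

\begin{proof}
Choose a section of the associated bundle with fiber $\g$ which is regular semisimple at the given point. After shrinking $B$, it defines an equivariant map from $X$ to the set of regular semisimple elements. Taking centralizers gives an equivariant map $X\to G/N$. Let $Y$ be the fiber over the base point.
\end{proof}

\begin{lemma}\label{le:t}
Let $\tilde B\to B$ be a principal $W$-bundle over a smooth affine variety, and let $y_0\in\tilde B$. After shrinking $B$ around the image of $y_0$, there is a $W$-equivariant map $t:\tilde B\to T_0$ such that $1-e^{2\alpha}\circ t$ is invertible for all $\alpha\in\Phi$. If $\dim B\ge r$, then $t$ can be chosen submersive at $y_0$.
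\end{lemma}

\begin{proof}
Choose a map $u$ to $T_0$, defined near the orbit $Wy_0$, with prescribed value and differential at $y_0$, and with value $1$ and differential $0$ at the other points of the orbit. Then $t(y)=\prod_{w\in W}w^{-1}u(wy)$ is equivariant and has the same value and differential at $y_0$ as $u$. A general choice of these data has the required properties near $Wy_0$.
\end{proof}

\begin{theorem}\label{th:free}
(a) Let $X\to B$ be a principal $\bar G$-bundle over a smooth irreducible affine variety of dimension at least $r$. Every point of $B$ has an affine neighborhood $B'$ such that $\OO(X|_{B'})$ has a deformation over $\CC[[\hbar]]$.

\noindent(b) Let $V$ be a $G$-module with $\dim V>\dim\g+r$. Suppose that a quotient of $G$ by a finite central subgroup acts generically freely on $\PP(V^*)$. Then $V$ is birationally flat.
\end{theorem}

\begin{proof}
We first prove (a), shrinking $B$ around the given point whenever necessary. Write $X=G\times^NY$ by Lemma \ref{le:N}, and put $\tilde B=Y/\bar T$. Choose a submersive $t$ as in Lemma \ref{le:t}. Choose $b:B\to\CC^{\dim B-r}$ such that
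$$(t,b):\tilde B\to T_0\times\CC^{\dim B-r}$$
is \'etale.

For $\mu\in P$, consider the vector field on the target which kills the second factor and sends $e^\beta$ to $(\mu,\beta)e^\beta$. These fields lift uniquely to $\tilde B$. The lifts commute, are additive in $\mu$, and depend $W$-equivariantly on $\mu$.

We may assume that the torus bundle $Y\to\tilde B$ is trivial, so that it has a flat connection. Since $\bar T$ is commutative, the flat connections form an affine space, on which $\bar N$ acts through $W$. Averaging gives an $\bar N$-invariant flat connection. The horizontal lifts of our vector fields are commuting derivations $\partial_\mu$ of $\OO(Y)$ of degree zero. They satisfy $n\partial_\mu n^{-1}=\partial_{w\mu}$.

Let $\OO(Y)_{\mu,d}$ be the subspace of weight $-\mu$ and degree $d$. Put
$$\R=\bigoplus_{\mu,d}\OO(Y)_{\mu,d}[[\hbar]],\qquad \tau_\mu=\exp(-\hbar\partial_\mu).$$
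The pullbacks by $t$ of the elements $1-q^ke^{2\alpha}$ are invertible in $\OO(\tilde B)[[\hbar]]$. So $t$ defines a homomorphism $\D\to\R_0$, and $\R$ is a dynamical base with $\Lambda=P$. Theorem \ref{th:ind} gives (a).

For (b), let $\bar G$ be the image of $G\times\CC^*$ in $GL(V^*)$. It acts generically freely, with a quotient of dimension $\dim V-1-\dim\g\ge r$. By (a), the coordinate ring of some invariant affine open subset of $V^*$ has a deformation. This ring has the form $S(V)[f^{-1}]$.
\end{proof}

For adjoint modules no shifts are needed.

\begin{proposition}\label{pr:adj}
Let $\g$ be simple with $-1\notin W$. Then some $S(\g)[f^{-1}]$ has an algebraic deformation over $\A_1$.
\end{proposition}

\begin{proof}
No nontrivial element of $W$ acts on $\operatorname{Lie}T$ as a scalar. Hence there is a $W\times\CC^*$-stable affine open set $Y\subset\operatorname{Lie}T$ of regular elements such that $\tilde B=Y/\CC^*$ is affine and $W$ acts freely on it. The variety $G\times^NY$ is open in $\g\cong\g^*$.

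Choose $t$ by Lemma \ref{le:t}, and let $\R$ be the localization of $\A_1\otimes\OO(Y)$ at the pullbacks of all $1-q^ke^{2\alpha}$. Since $T$ acts trivially on $Y$, this is a dynamical base with $\Lambda=0$. Now apply Theorem \ref{th:ind}.
\end{proof}

\section{Algebraic Deformations}\label{se:alg}

In this section $\g$ is simple and $V=V_\lambda\cong V^*$ is self-dual. Let $\bar G$ be the image of $G\times\CC^*$ in $GL(V)$.

\subsection{Splitting off an affine space}

\begin{proposition}\label{pr:ruled}
Fix $k\ge1$. For all but finitely many self-dual $V_\lambda$, there is a $\bar G$-equivariant birational isomorphism $V\sim X'\times\CC^k$, where $\bar G$ acts generically freely on $X'$ and trivially on $\CC^k$.
\end{proposition}

\begin{proof}
\emph{Step 1: a dominant quadratic map.} Let $\langle\cdot,\cdot\rangle$ be the invariant form on $V$. Put $j=4$ if it is symmetric and $j=3$ if it is alternating. Let $E$ be a root vector for the highest root $\alpha_0$. The bilinear form $\langle v,E^jv'\rangle$ is symmetric. Its rank is at least $(\lambda,\alpha_0^\vee)+1-j$, as one sees on the $\alpha_0$-string through the highest weight vector. This bound tends to infinity with $\lambda$.

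For large $\lambda$, this form is thus a highest weight vector of a submodule $U\cong V_{j\alpha_0}$ of $S^2V^*$. Let $\phi:V\to U^*$ be the associated quadratic map, and write $\phi(v,v')$ for its polarization.

Every orbit closure in $\PP(U)$ contains the highest weight line. Hence, for large $\lambda$, every nonzero form in $U$ has rank at least $\dim U$. The union of the kernels of these forms then has dimension less than $\dim V$. Outside this union the differential of $\phi$ is surjective, so $\phi$ is dominant.

\emph{Step 2: isotropic subspaces.} By Theorem \ref{th:GL}, the group $G/Z$ acts generically freely on $\PP(U^*)$. Let $K$ be its field of invariants, of transcendence degree $c$. Choose a simple module $M$ with the same central character as $V$, from a finite list fixed in advance.

By the no-name lemma, the equivariant rational maps $\psi:\PP(U^*)\dashrightarrow\Hom(M,V)$ form a $K$-vector space of dimension $\dim M\dim V$. The condition that $\phi(\psi(m),\psi'(m'))=0$ for all $m,m'\in M$ consists of $e=(\dim M)^2\dim U$ equations, bilinear over $K$ in $\psi$ and $\psi'$. The numbers $c$ and $e$ are bounded independently of $\lambda$.

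By the theorem of Tsen and Lang \cite{La}, any $e$ quadratic forms over $K$ in more than $2^ce$ variables have a common nontrivial zero. Put $s=\dim M\,(k+\dim U)$. For large $\lambda$ we can then choose linearly independent $\psi_1,\dots,\psi_s$, one after another, so that the condition holds for every pair $\psi_a,\psi_b$, including $a=b$. Indeed, each new map is sought in a complement of the span of the previous ones, subject to at most $se$ linear and $e$ quadratic equations.

For generic $u\in\PP(U^*)$, let $L_u\subset V$ be the sum of the images of the $\psi_a(u)$. This subspace depends equivariantly on $u$, and $\phi(L_u,L_u)=0$. The $\psi_a(u)$ are linearly independent, so $\dim L_u\ge s/\dim M=k+\dim U$.

\emph{Step 3: the fibration.} For generic $v\in V$ put
$$L'(v)=\{l\in L_{[\phi(v)]}:\ \phi(v,l)=0\}.$$
Then $\dim L'(v)\ge k$. For $l\in L'(v)$ we have $\phi(v+l)=\phi(v)$ and $L'(v+l)=L'(v)$. Let $X''$ be the image of the rational map $v\mapsto v+L'(v)$ to the variety of affine subspaces of $V$. Then $V$ is equivariantly birational to the tautological affine bundle over $X''$.

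An element of $\bar G$ which fixes $v+L'(v)$ also fixes the generic point $\phi(v)$ of $U^*$, and so equals $\pm1$. It cannot be $-1$, because $v\in L'(v)$ would force $\phi(v)=0$. Thus $\bar G$ acts generically freely on $X''$. The no-name lemma gives $V\sim X''\times\CC^{k'}$ with $k'\ge k$, and we take $X'=X''\times\CC^{k'-k}$.
\end{proof}

\subsection{Construction of the shifts}

\begin{theorem}\label{th:alg}
Let $h$ be the Coxeter number of $\g$. For all but finitely many self-dual simple modules $V$, there is a nonzero homogeneous invariant $f$ such that $S(V)[f^{-1}]$ has an algebraic deformation over $\A_{2h}$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{pr:ruled} with $k=|\Phi|$. By Lemma \ref{le:N} we may assume that $X'=G\times^NY'$, where $Y'$ is a principal $\bar N$-bundle over an affine variety. Let $\CC^\Phi$ be the permutation module of $W$, with coordinates $y_\alpha$. The no-name lemma for $\bar N$ gives
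\begin{equation}\label{eq:model}
V\sim G\times^N(Y'\times\CC^\Phi).
\end{equation}

Put $R'=\OO(Y')[y_\alpha^{\pm1}:\alpha\in\Phi]$, and embed $\CC[Q]$ in $R'$ equivariantly by
$$e^\beta\mapsto\prod_{\alpha\in\Phi}y_\alpha^{(\beta,\alpha^\vee)}.$$
For $\mu\in P$, let $\tau_\mu$ be the automorphism of $\A_{2h}\otimes R'$ which fixes $\OO(Y')$ and sends $y_\alpha$ to $q^{-(\mu,\alpha)/2h}y_\alpha$.

The operator $\beta\mapsto\sum_\alpha(\beta,\alpha^\vee)\alpha$ commutes with $W$ and has trace $2|\Phi|=2hr$. It is therefore multiplication by $2h$. Hence $\tau_\mu(e^\beta)=q^{-(\mu,\beta)}e^\beta$. Clearly $n\tau_\mu n^{-1}=\tau_{w\mu}$.

By \eqref{eq:model} we can choose a nonzero $\bar N$-invariant $g\in R'$, divisible by $\prod_\alpha(1-e^{2\alpha})$, with the following property: if $Y=\operatorname{Spec}R'[g^{-1}]$, then $G\times^NY$ is isomorphic to an invariant open subset of $V$. This subset is affine, so its coordinate ring is some $S(V)[f^{-1}]$.

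Let $\R$ be the localization of $\A_{2h}\otimes R'$ at all $\tau_\mu(g)$ and all $1-q^ke^{2\alpha}$. This set of elements is stable under $W$ and under the shifts. Thus $\R$ is a dynamical base with reduction $\OO(Y)$, and Theorem \ref{th:ind}(b) completes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{se:proof}

Throughout this section $\g$ is simple, $H\subset G/Z$ is the generic stabilizer on $X=\PP(V^*)$, and $\h$ is the Lie algebra of $H$. Lemma \ref{le:first} shows that (a) implies (b), and Theorem \ref{th:GL} shows that (d) implies (c). We prove that (b) implies (d) and that (c) implies (a).

\subsection{Necessary conditions}

\begin{proposition}\label{pr:obs}
Suppose that condition (b) of Theorem \ref{th:main} holds, that $H$ is reductive, and that $\g^H=0$. Then $\g$ has an automorphism $\theta$ of finite order which commutes with $H$ and satisfies $\g^\theta=\h$.
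\end{proposition}

\begin{proof}
The bracket has degree zero, so it induces a Poisson bivector $r^-+\pi$ on an invariant open subset of $X$, with $\pi$ invariant.

Let $p$ be a generic point, with stabilizer $H$. The conormal space of its orbit is spanned by differentials of rational invariants, so $H$ acts trivially on it. Since $(\g/\h)^H=0$, we get $T_pX=\g/\h\oplus T_p(X^H)$. Hence $(G/Z)/H\times X^H\to X$ is \'etale along the orbit of $p$, and we pull the bivector back.

By $H$-invariance, $\pi$ has no mixed component. So $\pi=\pi'+\pi''$, where $\pi'$ is tangent to the orbits and $\pi''$ is a bivector on $X^H$. The component of the Schouten square of $r^-+\pi$ with all three factors tangent to the orbits is the Schouten square of $r^-+\pi'$, computed along the orbits. Thus $r^-+\pi'$ makes the orbit of $p$ a Poisson homogeneous space of the standard Poisson--Lie group.

The double of this group has Lie algebra $\g\oplus\g$, with the difference of the two Killing forms, and contains $\g$ as the diagonal. By Drinfeld's theorem \cite{Dr}, there is a Lagrangian subalgebra $\mathfrak l\subset\g\oplus\g$ which is normalized by $H$ and meets the diagonal in $\h$. By Karolinsky's theorem (\cite{Ka}, see also \cite{EL}), both projections of $\mathfrak l$ to $\g$ are parabolic subalgebras.

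A reductive subgroup of a proper parabolic subgroup lies in a Levi factor, and so fixes a nonzero element of $\g$. Since $\g^H=0$, both projections equal $\g$. As $\dim\mathfrak l=\dim\g$, the subalgebra $\mathfrak l$ is the graph of an automorphism $\theta$. It commutes with $H$ and has $\g^\theta=\h$. Finally, the centralizer of $H$ in $\operatorname{Aut}\g$ has Lie algebra $\g^H=0$, so it is finite.
\end{proof}

The group $H$ is reductive in cases (I)--(IV) of Theorem \ref{th:GL}. We show in each case that $\g^H=0$ and that no such $\theta$ exists. We use the following fact \cite[Chapter 8]{Kac}. If $\theta$ has finite order, then the rank of $\g^\theta$ is the number of orbits of the induced automorphism on the nodes of the Dynkin diagram. In particular, an automorphism of finite order of a nonzero semisimple Lie algebra has nonzero fixed vectors.

\subsubsection{Case (I)}
Here $\h=0$, so it is enough to prove $\g^H=0$. For binary cubics, $H$ is the symmetric group $S_3\subset PGL_2$ permuting the roots, which fixes no nonzero element of $sl_2$.

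The other modules are of the form $\g=\e_0$, $V^*=\e_1$ for the grading of a simply laced simple Lie algebra $\e$ defined by an automorphism $\vartheta$ \cite{Vi}:
\begin{itemize}
\item $\vartheta$ has order $2$ and $\e=sl_n,E_6,E_7,E_8$ for $\g=so_n,sp_8,sl_8,so_{16}$;
\item $\vartheta$ has order $3$ and $\e=so_8,E_8$ for $\g=sl_3,sl_9$.
\end{itemize}
A generic $v\in\e_1$ has finite stabilizer. Its orbit is therefore closed \cite{PV}, and $v$ is semisimple \cite{Vi}. Its centralizer in $\e$ is reductive and has no nonzero $\vartheta$-fixed vectors, so it is a Cartan subalgebra.

Let $S$ be the corresponding torus in the simply connected group of $\e$, with character lattice $P_\e$. The fixed group of $\vartheta$ in the simply connected group is connected \cite{St}. Hence $S^\vartheta$ acts on $\g$ through $H$. It acts by restrictions of roots of $\e$, and a root $\alpha$ is trivial on $S^\vartheta$ only if $\alpha=(1-\vartheta)\omega$ for some $\omega\in P_\e$.

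If $\vartheta$ has order $2$, this means $\alpha/2\in P_\e$, which is impossible in a simply laced root system of rank at least $2$. If $\vartheta$ has order $3$, it gives $(\omega,\omega)=2/3$, whereas weights of $so_8$ and $E_8$ have integral square length. Hence $\g^H=0$.

\subsubsection{Case (II)}
The natural module of $\g$ restricts to $\h$ as a sum of distinct simple modules, of dimensions $7$, $8$, $7$, $8+1$ and $7+7$ respectively. For $sl_8$, the generic trivector is the structure tensor of $sl_3$. For $so_9$, the subalgebra $so_7$ is embedded by its spin module, since the standard $so_7$ fixes no nonzero spinor. In each case it follows that $\h$ has zero centralizer in $\g$.

The ranks of $\h$ are $2,2,2,3,4$. The possible ranks of $\g^\theta$ are, in the same order, $\{6,3\}$, $\{7,4\}$, $\{3\}$, $\{4\}$ and $\{7,6\}$. So $\theta$ does not exist.

\subsubsection{Case (III)}
These modules are symplectic, and $Z$ acts on them through $\{\pm1\}$. Let $v\in V^*$ be generic. A dimension count shows that the orbit $Gv$ has codimension $m=2$ for $so_{13}$ and $m=1$ in the other cases.

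The centralizer $\z$ of $\h$ in $\g$ also has dimension $m$. For $E_6\subset E_7$ this is standard. In the classical cases it follows from the only possible restrictions of the natural module, which are
$$3+3',\qquad 3+\bar3,\qquad 5+\bar5+1,\qquad 6+\bar6,\qquad 3+\bar3+3'+\bar3'+1 .$$

Let $g\in G$ represent the nontrivial component of $H$, and write $gv=\zeta v$. The stabilizer of $v$ in the image of $G$ is connected, so $\zeta\ne\pm1$. Since $H$ has two components, $\zeta^2=-1$, and $g$ acts on $\z$ as an involution. Let $\z^\pm$ be its eigenspaces.

The conormal space of $Gv$ is spanned by differentials of homogeneous rational invariants which do not vanish at $v$. Hence $\h$ and $\zeta^{-1}g$ act trivially on $V^*/\g v$. We obtain an exact sequence
$$0\to\z v\to(V^*)^\h\to V^*/\g v\to0 .$$
On the symplectic space $(V^*)^\h$, the element $g$ thus has eigenvalue $\zeta$ with multiplicity $m+\dim\z^+$, and eigenvalue $-\zeta=\zeta^{-1}$ with multiplicity $\dim\z^-$. These multiplicities are equal, and $\dim\z^++\dim\z^-=m$. Therefore $\g^H=\z^+=0$.

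The rank of $\h$ excludes $\theta$ in all cases except possibly that of an outer automorphism of $so_{12}$. Such a $\theta$ would be given by an element of $O_{12}$ of determinant $-1$ which commutes with $sl_6$. But an element of $O_{12}$ commuting with $sl_6$ acts on $6+\bar6$ by mutually inverse scalars, so it has determinant $1$.

\subsubsection{Case (IV)}
Here $H$ contains a maximal torus of $G/Z$ and an element acting on it by inversion. So $\g^H=0$. An automorphism $\theta$ commuting with $H$ centralizes this torus and hence belongs to it. It also equals its own inverse. Thus $(\g,\h)$ would be a symmetric pair. By Cartan's classification, none of the pairs in (IV) is symmetric.

This completes the proof that (b) implies (d).

\subsection{Sufficient conditions}
Assume (c). If $V$ is flat, then the $\A$-form of its braided symmetric algebra is a deformation of $S(V)$ by \cite[Sections 4.3 and 4.4]{Z}, and we take $f=1$.

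If $V$ is not flat and $H$ is a maximal torus, then $V$ is the adjoint module and $-1\notin W$, by Theorem \ref{th:GL}. Proposition \ref{pr:adj} applies.

Finally, let $H$ be trivial. We claim that $\dim V>\dim\g+r$. The dimension of $V_\lambda$ increases with each coordinate of $\lambda$. So it suffices to evaluate Weyl's formula at the minimal nonzero dominant weights which do not occur in Theorem \ref{th:GL}; equivalently, one may consult the lists of small modules in \cite{Lu}. The inequality holds in all cases. Some of the tightest are
$$\begin{array}{c|cccccc}
\g&sl_2&sl_4&so_5&sp_8&sl_{10}&so_{15}\\
\lambda&5\omega_1&3\omega_1,\ \omega_1+\omega_2&\omega_1+\omega_2&\omega_3&\omega_3&\omega_7\\ \hline
\dim V&6&20&16&48&120&128\\
\dim\g+r&4&18&12&40&108&112
\end{array}$$
Theorem \ref{th:free}(b) now shows that $V$ is birationally flat. This finishes the proof of Theorem \ref{th:main}.\qed

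\section{Open Questions}\label{se:open}

The proof of Theorem \ref{th:alg} uses self-duality only in Proposition \ref{pr:ruled}. It applies to any module which splits off a trivial factor $\CC^{|\Phi|}$ birationally, with a generically free complement.

\begin{problem}
Does every birationally flat simple module have an algebraic deformation after localization?
\end{problem}

In general the invariant $f$ cannot be constant. For example, $\Hom_\g(\Lambda^2V,S^2V)=0$ for every simple $sl_2$-module $V$. By Lemma \ref{le:first}, a deformation of $S(V)$ itself then forces \eqref{eq:bracket} to be Poisson, and hence $\dim V\le3$ by \cite{Z}.

\begin{problem}
Find the smallest possible degree of $f$. Is there a canonical choice, for instance the discriminant in the case of binary forms?
\end{problem}

\end{document}
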